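# A short local proof that the small Hecke algebra over $O/\mathfrak m^N$ is commutative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman, Kazhdan and Polishchuk proved that the small Hecke algebra of $G(O/\mathfrak m^N((t)))$ is commutative, by a global argument on moduli stacks of $G$-bundles. We give a local proof: one change of variables writes the product of two generators as a double integral with a symmetric kernel, and the kernel is computed by a lattice index. The proof removes the hypothesis on the residue characteristic and works at every level.

## 1. Introduction

Let $K$ be a non-archimedean local field with ring of integers $O$ and maximal ideal $\mathfrak m=\varpi O$. Normalize the absolute value by $|c|^{-1}=[O:cO]$ for nonzero $c\in O$. Fix $N\ge1$ and put $R=O/\mathfrak m^N$. Let $G$ be a split connected reductive group over $\mathbb Z$, with Lie algebra $\mathfrak g$ of dimension $d$.

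The Hecke algebra $\mathcal H_N$ of the pair $G(R[[t]])\subset G(R((t)))$ is in general noncommutative for $N>1$. When $[G,G]$ is simply connected, Braverman, Kazhdan and Polishchuk define a *small Hecke algebra* $\mathcal H_N^{sm}\subset\mathcal H_N$, recalled in §2.3.

**Theorem 1.** *If $[G,G]$ is simply connected, then $\mathcal H_N^{sm}$ is commutative, for every $K$ and every $N$.*

**Previous results.** This is the main theorem of [BKP] (Theorem 3.10), where it is proved under an additional hypothesis $\mathbf{Char}_G$. That hypothesis says that, over $O/\mathfrak m$, the centre of $\mathfrak g$ is $\operatorname{Lie}Z_G^0$ and the order of $Z_G/Z_G^0$ is invertible. It excludes, for example, $SL_p$ in residue characteristic $p$.

The proof in [BKP] is the only one I know in this generality. It uses representations in pro-vector spaces, Schwartz spaces of stacks, and global Hecke operators on $\mathrm{Bun}_G$ with level structure. It also needs curves carrying sufficiently generic $G$-bundles, constructed in an appendix by Polishchuk and Wong. Generators attached to the same point were known to commute by [BK]. Local proofs were known for certain generators for $GL_2$ [BKP2, Theorem 2.6], and for $PGL_2$ over the dual numbers [KY, §2.2].

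**What is new.** Our proof, which occupies §3, uses none of these tools or results. Beyond the definitions, it needs only the ind-projectivity of the affine Grassmannian and linear algebra over $O[[t]]$. It proves the more general Theorem 2, valid for every split $G$, every residue characteristic and every level. The commutation result of [BK] quoted above becomes a corollary (§4.1).

**Sources of the ideas.** Proving commutativity by moving two points apart is the fusion principle of Beilinson and Drinfeld [BD]. As in [BKP], we use points that are distinct over $K$ but have the same reduction. Commuting operators attached to two curves in $\operatorname{Spec}\mathbb F_q[[x,t]]$ appear, for a different Hecke algebra, in [BK, Theorem 1.7]. Lemma 3(ii) is a reciprocity law around a point of a surface, in the spirit of [Os]; we prove it directly.

## 2. Definitions

### 2.1. Coordinates and the affine Grassmannian

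Put $A=O[[t]]$. A *coordinate* is a series $a=c_0+c_1t+\cdots\in A$ with $c_0\in\mathfrak m$ and $c_1\in O^\times$. Then $A=O[[a]]$, the element $a$ is prime in $A$, and $A[1/a]\cap K[[a]]=A$.

We use two standard facts about the affine Grassmannian $\mathrm{Gr}$ of $G$ (see [F], [Z]).

* It is an increasing union of $G[[t]]$-stable projective $O$-schemes $Z$. On each of them $G[[t]]$ acts through a jet group $G[t]/t^l$.
* We have $\mathrm{Gr}(S)=G(S((t)))/G(S[[t]])$ for $S=K$, $O$ and $O/\mathfrak m^m$.

The valuative criterion gives $\mathrm{Gr}(O)=\mathrm{Gr}(K)$. In the coordinate $a$, this says
$$X_a:=G(A[1/a])/G(A)=G(K((a)))/G(K[[a]]).$$
In particular $G(K[[a]])$ acts on $X_a$. A *bounded set* in $X_a$ is one of the profinite sets $Z(K)=Z(O)=\varprojlim Z(O/\mathfrak m^m)$. A *distribution* on $X_a$ is a linear functional, written as an integral, on the locally constant complex functions on some bounded set.

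A bar denotes reduction modulo $\varpi^N$. For every coordinate $a$ we have $R[[\bar a]]=R[[t]]$ and $R((\bar a))=R((t))$. So all the $X_a$ reduce to the same discrete set:
$$X_a\longrightarrow \bar X:=G(R((t)))/G(R[[t]]),\qquad u\mapsto\bar u .$$
This map is locally constant on bounded sets.

### 2.2. The determinant cocycle

Put $M=\mathfrak g\otimes A$, and let $G$ act on $\mathfrak g$ by the adjoint representation, which has determinant $1$. For $u=gG(A)\in X_a$, choose $n\geq 0$ with $a^ngM\subset M$, and set
$$Q_u=M/a^ngM .$$
The endomorphism $a^ng$ of $M$ has determinant $a^{nd}$, so it is injective modulo $\varpi$. Hence $Q_u$ has no $\varpi$-torsion and is killed by $a^{nd}$. It is therefore an $O$-lattice in the $nd$-dimensional $K$-vector space
$$Q_u\otimes_OK=\mathfrak g(K[[a]])\,/\,a^ng\,\mathfrak g(K[[a]]).$$

For $\gamma\in G(K[[a]])$ the same $n$ works for $\gamma u$, and $\gamma$ induces an isomorphism $Q_u\otimes K\to Q_{\gamma u}\otimes K$. Define
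$$j_a(\gamma,u)=\bigl|\det(\gamma:Q_u\otimes K\to Q_{\gamma u}\otimes K)\bigr|,$$
computed in $O$-bases of $Q_u$ and $Q_{\gamma u}$. This does not depend on $n$: increasing $n$ by one adds a quotient $M/aM$, on which $\gamma$ has determinant $1$ after tensoring with $K$. Clearly $j_a(\gamma,u)=1$ for $\gamma\in G(A)$.

Let $s\in\mathbb C$. A distribution $\mu$ on $X_a$ has *level $s$* if
$$\int f(u)\,d\mu(u)=\int f(\gamma u)\,j_a(\gamma,u)^s\,d\mu(u)\qquad\text{for all }f\text{ and all }\gamma\in G(K[[a]]).\tag{1}$$

Geometrically, the $Q_u$ are the fibres of an equivariant vector bundle on $Z$. Its determinant, up to the constant line $\det(M/a^nM)$, is the determinant bundle $\mathcal D$ of the adjoint representation. The $O$-structure trivializes the complex line bundle $|\mathcal D|^{-s}$ on $Z(K)$. In this trivialization, (1) says exactly that $\mu$ is a $G(K[[a]])$-invariant functional on sections of $|\mathcal D|^{-s}$.

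### 2.3. The small Hecke algebra

View $\mathcal H_N$ as the space of finitely supported $G(R[[t]])$-invariant measures on $\bar X$. Its product is convolution: for a function $\phi$ on $\bar X$,
$$(\alpha*\beta)(\phi)=\iint\phi(\dot x\,y)\,d\beta(y)\,d\alpha(x),$$
where $\dot x\in G(R((t)))$ is any representative of $x$.

Let $\mu$ be a distribution of level $s$ on $X_t$, and let $a$ be a coordinate. The substitution $t\mapsto a$ carries $\mu$ to a distribution $\mu_a$ of level $s$ on $X_a$. Let $\bar\mu_a$ be its push-forward to $\bar X$. By (1), $\mu_a$ is $G(A)$-invariant. The map $G(A)\to G(R[[t]])$ is onto because $G$ is smooth, so $\bar\mu_a\in\mathcal H_N$. The composite $X_t\to X_a\to\bar X$ is induced by $t\mapsto\bar a$, and therefore
$$\bar\mu_a\ \text{ depends only on $\mu$ and on } a \bmod \varpi^N.\tag{2}$$

Now suppose $[G,G]$ is simply connected. The critical line bundle $\mathcal L_{crit}$ is a square root of $\mathcal D^{-1}$ ([BK, §2.3]; see also §4.3 below). On the orbit $\mathrm{Gr}_\lambda$ of a dominant coweight $\lambda$ it restricts to the canonical bundle. The element $h^\lambda$ of [BKP, §3.3] is, up to a scalar, integration over $\mathrm{Gr}_\lambda(K)$, regarded as a $G(K[[t]])$-invariant functional on sections of $|\mathcal L_{crit}|=|\mathcal D|^{-1/2}$ over $\overline{\mathrm{Gr}}_\lambda(K)$. (Convergence of this integral [BK, §2.6] is part of the definition.) Thus

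> $h^\lambda$ is a distribution of level $1/2$ on $X_t$.

This is the only property of $h^\lambda$ that we use.

The *small Hecke algebra* $\mathcal H^{sm}_N$ is generated by the elements $\bar h^\lambda_a$, for all $\lambda$ and all coordinates $a$. This is the definition of [BKP, §3.6]. There one takes a pair $(A_O,I)\cong(O[[z]],(z))$ and an isomorphism $A_O/\varpi^N\cong R[[t]]$, and pushes $h^\lambda$ forward along $\mathrm{Gr}(K)=\mathrm{Gr}(O)\to\mathrm{Gr}(R)$. The $R$-algebra isomorphisms $R[[z]]\cong R[[t]]$ are exactly the substitutions $z\mapsto\bar a$ with $a$ a coordinate.

Theorem 1 is therefore contained in the case $s=1/2$ of the following statement.

**Theorem 2.** *Let $G$ be any split connected reductive group and let $s\in\mathbb C$. Let $\mu,\nu$ be distributions of level $s$ on $X_t$. Then for all coordinates $a,b$,*
$$\bar\mu_a*\bar\nu_b=\bar\nu_b*\bar\mu_a\quad\text{in }\mathcal H_N .$$

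## 3. The proof

Let $a,b$ be coordinates with $aA\ne bA$. Let $c\in O$ be the constant term of $a$ as a power series in $b$. Then $c\neq0$, and
$$|c|^{-1}=[A:aA+bA].$$
So $a$ is a unit in $K[[b]]$, and $G(A[1/a])\subset G(K[[b]])$ acts on $X_b$. Symmetrically, $G(A[1/b])\subset G(K[[a]])$ acts on $X_a$.

**Lemma 3.** *Let $g\in G(A[1/a])$ and $h\in G(A[1/b])$ represent $u\in X_a$ and $v\in X_b$. Then:*

(i) $\ \bar g\cdot\overline{g^{-1}v}=\bar h\cdot\overline{h^{-1}u}$ *in $\bar X$.*

(ii) $\ j_b(g^{-1},v)=j_a(h^{-1},u)$.

(iii) *The common values $p(u,v)$ in* (i) *and $\kappa(u,v)$ in* (ii) *depend only on $(u,v)$, and are locally constant on every product of bounded sets.*

*Proof.* (i) Let $h_1\in G(A[1/b])$ represent $g^{-1}v$, and let $g_1\in G(A[1/a])$ represent $h^{-1}u$. This means that $h_1^{-1}g^{-1}h\in G(K[[b]])$ and $g^{-1}hg_1\in G(K[[a]])$. Hence
$$k=(h_1^{-1}g^{-1}h)\,g_1=h_1^{-1}\,(g^{-1}hg_1)\in G(A[1/ab])$$
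lies in both $G(K[[b]])$ and $G(K[[a]])$. Since $a$ and $b$ are non-associate primes, an element of $A[1/ab]$ with no pole along either lies in $A$. As $G$ is affine, $k\in G(A)$. Now reduce the equality $gh_1k=hg_1$ modulo $\varpi^N$.

(ii) Choose $n$ such that $a^ng$ and $b^nh$ both preserve $M$, and put $w=g^{-1}v$. We compute in two ways the absolute value $\Delta$ of the determinant of the isomorphism
$$a^ng:\ Q_w\otimes K\longrightarrow Q_v\otimes K .$$

The lattices $Q_w$ and $Q_v$ are the images of $M$ in these two spaces. So $a^ng$ maps $Q_w$ into $Q_v=M/b^nhM$, with cokernel $M/(a^ngM+b^nhM)$. Therefore
$$\Delta^{-1}=[M:a^ngM+b^nhM].$$

On the other hand, $b$ is nilpotent on the $nd$-dimensional space $Q_v\otimes K$, so $a$ acts on it with determinant $c^{nd}$. Therefore
$$\Delta=|c|^{n^2d}\,j_b(g,w)=|c|^{n^2d}\,j_b(g^{-1},v)^{-1}.$$

Comparing the two gives
$$j_b(g^{-1},v)=\frac{[M:\,a^ngM+b^nhM]}{[A:\,aA+bA]^{\,n^2d}} .\tag{3}$$
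The right side is unchanged when $(a,g)$ and $(b,h)$ are exchanged.

(iii) The left sides of (i) and (ii) do not involve the choice of $h$, and the right sides do not involve the choice of $g$. So $p$ and $\kappa$ are well defined. They take values in discrete sets, so it remains to check continuity.

Let $(u',v')\to(u,v)$ in a product of bounded sets. Fix a closed embedding $G\subset SL_r$. By boundedness, all representatives in $G(A[1/a])$ of the points $u'$ have entries in $a^{-e}A$, for a fixed $e$. For any $m$, eventually $u'\equiv u\pmod{\varpi^m}$. Since $G(A)\to G(A/\varpi^m)$ is onto, $u'$ then has a representative $g'$ such that $g'-g$ has entries in $\varpi^ma^{-e}A$.

With these representatives, $\bar g'=\bar g$ eventually, and $g'\to g$ in every jet group $G(K[b]/b^l)$. On a bounded set, the action of $G(K[[b]])$ on points and on the bundle $Q$ is algebraic and factors through such a group. Hence $g'^{-1}v'\to g^{-1}v$ and $j_b(g'^{-1},v')\to j_b(g^{-1},v)$. So $p$ and $\kappa$ are continuous. $\square$

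**Proof of Theorem 2.** If $aA=bA$, replace $b$ by $b+\varpi^N$. By (2) this does not change $\bar\nu_b$. So we may assume $aA\neq bA$.

Let $\phi$ be a function on $\bar X$. Writing $g\in G(A[1/a])$ for a representative of $u\in X_a$, we have
$$(\bar\mu_a*\bar\nu_b)(\phi)=\int_{X_a}\int_{X_b}\phi(\bar g\,\bar v)\,d\nu_b(v)\,d\mu_a(u).$$
Apply (1) to the inner integral, with $\gamma=g^{-1}\in G(K[[b]])$. This gives
$$(\bar\mu_a*\bar\nu_b)(\phi)=\int_{X_a}\int_{X_b}\phi\bigl(p(u,v)\bigr)\,\kappa(u,v)^s\,d\nu_b(v)\,d\mu_a(u).$$
By Lemma 3(i) and (ii), the same computation in the other order gives
$$(\bar\nu_b*\bar\mu_a)(\phi)=\int_{X_b}\int_{X_a}\phi\bigl(p(u,v)\bigr)\,\kappa(u,v)^s\,d\mu_a(u)\,d\nu_b(v).$$
By Lemma 3(iii), the integrand is locally constant on a product of two profinite sets. It is thus a finite sum of products $f_1(u)f_2(v)$, and the two iterated integrals agree. $\square$

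This proves Theorem 2, and with it Theorem 1.

**Example.** Take $G=GL_2$ and $\lambda=(1,0)$. Then $h^\lambda$ is the $GL_2(O)$-invariant measure on $\mathbb P^1(K)$. The element $g=\operatorname{diag}(a,1)$ acts on $\mathbb P^1(K)\subset X_b$ as multiplication by $c$. Computing its Jacobian gives the Poisson kernel
$$\kappa(u,v)^{1/2}=\frac{|c|}{\max(|c|,\delta(u,v))^2},$$
where $\delta$ is the standard distance on $\mathbb P^1(K)$. Formula (3) generalizes the evident symmetry of this kernel.

## 4. Complements

### 4.1. The Hecke algebra over $K$

Distributions of level $s$ on $X_t$ are convolved by
$$(\mu*\nu)(f)=\iint f(gv)\,d\nu(v)\,d\mu(u),$$
where $g\in G(A[1/t])$ represents $u$.

**Corollary 4.** *For every $s\in\mathbb C$, any two distributions of level $s$ commute under convolution.*

*Proof.* The points occurring in $\mu*\nu$ and $\nu*\mu$ lie in one bounded set. On it, a locally constant $f$ has the form $f(x)=\phi(\bar x)$ for some $N$ and some $\phi$. Then $(\mu*\nu)(f)=(\bar\mu_t*\bar\nu_t)(\phi)$, and likewise in the other order. Apply Theorem 2 with $a=b=t$. $\square$

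For $s=1/2$ this recovers the commutation of the $h^\lambda$, due to Braverman and Kazhdan [BK, Theorem 1.10].

For $G$ almost simple and simply connected, the powers $|\mathcal D|^{-s}$ give all unramified levels of the central extension of $G(K((t)))$. By the formal identifications in [BKP, §§3.1, 3.2, 3.5], the distributions of level $s$ form the endomorphism algebra of the functor of $G(K[[t]])$-coinvariants at that level. So Corollary 4 gives, for these groups, the commutativity predicted in [BK, Conjecture 1.9(1)].

### 4.2. Arbitrary split groups

Simple connectedness of $[G,G]$ served only to define $h^\lambda$. For general $G$, choose a central extension $G'\to G$ by a split torus, with $[G',G']$ simply connected. Lift $\lambda$ to $\lambda'$, and let $h^\lambda$ be the push-forward of $h^{\lambda'}$.

The map $G'(K[[t]])\to G(K[[t]])$ is onto. The two cocycles $j$ agree, because $G'$ acts trivially on the kernel of $\mathfrak g'\to\mathfrak g$. So $h^\lambda$ has level $1/2$, and with these generators Theorem 1 holds for every split connected reductive group.

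### 4.3. Conventions for the critical bundle

In [BKP, §3.3], $\mathcal L_{crit}$ is also characterized by its equivariant isomorphisms with the canonical bundles $\omega$ of the orbits. For completeness, we check that this property alone gives $h^\lambda$ level $1/2$, whichever equivariant $O$-model of $\mathcal L_{crit}$ is used.

At the point $t^\lambda$, the maximal torus $T$ acts on $\omega^{-1}$ by $\chi=\sum_{\alpha>0}\langle\alpha,\lambda\rangle\alpha$. It acts on $\mathcal D$ by $\sum_{\alpha}\langle\alpha,\lambda\rangle\alpha=2\chi$. The stabilizer of $t^\lambda$ is connected with maximal torus $T$, so it acts trivially on the fibre of $\mathcal N=\mathcal L_{crit}^{2}\otimes\mathcal D$. Thus $\mathcal N$ has an invariant nowhere vanishing section $\sigma$ on $\mathrm{Gr}_{\lambda,K}$.

The orbit $\mathrm{Gr}_{\lambda,O}$ is smooth with irreducible special fibre, so after rescaling, $\sigma$ trivializes $\mathcal N$ on it. Its complement in its closure has codimension at least two. Hence $\sigma$ trivializes $\mathcal N$ on the normalization of the closure, which is proper over $O$. So $\sigma(u)$ is an $O$-basis of $\mathcal N_u$ for every $u\in\mathrm{Gr}_\lambda(K)$.

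Since $\sigma$ is invariant, $|\mathcal L_{crit}|$ and $|\mathcal D|^{-1/2}$ have the same cocycle on $\mathrm{Gr}_\lambda(K)$. This is the set over which $h^\lambda$ integrates, so (1) holds with $s=1/2$.

## References

Statement numbers refer to the arXiv versions.

[BD] A. Beilinson, V. Drinfeld, *Quantization of Hitchin's integrable system and Hecke eigensheaves*, preprint.

[BK] A. Braverman, D. Kazhdan, *Some examples of Hecke algebras for two-dimensional local fields*, Nagoya Math. J. 184 (2006), 57–84; arXiv:math/0510538.

[BKP] A. Braverman, D. Kazhdan, A. Polishchuk, *Hecke operators for curves over non-archimedean local fields and related finite rings*, with an appendix by A. Polishchuk and K. F. Wong, Int. Math. Res. Not. 2025, no. 7, rnaf075; arXiv:2305.09595.

[BKP2] A. Braverman, D. Kazhdan, A. Polishchuk, *Automorphic functions for nilpotent extensions of curves over finite fields*, arXiv:2303.16259.

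[F] G. Faltings, *Algebraic loop groups and moduli spaces of bundles*, J. Eur. Math. Soc. 5 (2003), 41–68.

[KY] D. Kazhdan, A. Yom Din, *On irreps of a Hecke algebra of a non-reductive group*, arXiv:2209.05536.

[Os] D. V. Osipov, *Unramified two-dimensional Langlands correspondence*, arXiv:1210.3780.

[Z] X. Zhu, *An introduction to affine Grassmannians and the geometric Satake equivalence*, arXiv:1603.05593.
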